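\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Rational standard isotrivial fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act faithfully on two curves $C$, $F$ of genus at least $2$, and let $S$ be the minimal resolution of $(C\times F)/G$. We determine when $S$ is rational, and when $p_g(S)=0$, up to finitely many families. For $|G|$ larger than an absolute constant the two conditions are equivalent. They hold precisely when $G$ has an abelian subgroup of index at most $6$ whose action belongs to one of six explicit series; in all other cases $p_g(S)$ is at least a fixed positive multiple of $|G|$. As an application, only finitely many non-solvable groups are monodromy groups of isotrivial pencils of genus at least $2$ in the plane.
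\end{abstract}

\section*{Introduction}

A surface with an isotrivial pencil of curves of genus at least $2$ is birational to a diagonal quotient $T=(C\times F)/G$, where $F$ is the general fibre and the monodromy group $G$ acts faithfully on both curves (\cite{Se96}). The minimal resolution $S$ of $T$ is known as a \emph{standard isotrivial fibration}, or as a \emph{product-quotient surface} when $g(C),g(F)\geq 2$.

The existing classifications of these surfaces fix $p_g$ and $q$ and also restrict the singularities of $T$, usually by fixing $K_S^2$. This is the approach of Mistretta and Polizzi \cite{MP10} for $p_g=q=1$, of \cite{BCGP12} and \cite{BP12} for $p_g=0$, and of \cite{Fa24} for $p_g=3$. Already in \cite{MP10} the lack of a lower bound for $K_S^2$ is identified as the obstacle to going further. Bauer and Pignatelli \cite{BP16} replaced $K_S^2$ by another invariant $\gamma$ of the singularities, and conjectured an explicit bound for it when $S$ is of general type. Their computer search for $p_g=0$ and $\gamma\leq 3$ produced many surfaces which are not of general type. See \cite{Fa26} and \cite{FPP26} for recent work.

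The difficulty is that $K_T$ is ample and $K_T^2\geq |G|/882$, so one expects $S$ to have large invariants when $G$ is large; yet the singularities can cancel all of this positivity and make $S$ rational. In this paper we determine exactly when this happens for large $G$, with no assumption on the singularities, on $K_S^2$ or on the Kodaira dimension.

\begin{teo}
There is an absolute constant $N$ with the following property. Let $S\lr (C\times F)/G$ be a standard isotrivial fibration with $g(C),g(F)\geq 2$ and $|G|\geq N$. Then the following are equivalent:
\begin{itemize}
\item[$(i)$] $S$ is rational;
\item[$(ii)$] $p_g(S)=0$;
\item[$(iii)$] $p_g(S)<|G|/N$;
\item[$(iv)$] $G$ has an abelian subgroup $A$ of index at most $6$ such that $C/A\cong F/A\cong\mP^1$ and, up to reordering the branch points and exchanging $C$ with $F$, the local monodromies of the two $A$-covers are as in one row of the table below.
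\end{itemize}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\emph{Type} & $C\lr C/A$ & $F\lr F/A$ & \emph{Conditions} \\
\hline\hline
$\mathrm{I}$ & $(x,\,y,\,z)$ & $(x,\,y,\,z)$ & \\
\hline
$\mathrm{II}$ & $(x,\,x,\,y,\,y)$ & $(x,\,y,\,b)$ & $|b|=2$ \\
\hline
$\mathrm{III}$ & $(x,\,x,\,2y)$ & $(x,\,y,\,b)$ & $|b|=2$ \\
\hline
$\mathrm{IV}$ & $(u,\,u+b,\,y)$ & $(x,\,y,\,b)$ & $|b|=2,\;\; 2u=x$ \\
\hline
$\mathrm{V}$ & $(x,\,y+b+b',\,b')$ & $(x,\,y,\,b)$ & $|b|=|b'|=2,\;\; b\neq b'$ \\
\hline
$\mathrm{VI}$ & $(x,\,y,\,b',\,b+b')$ & $(x,\,y,\,b)$ & $|b|=|b'|=2,\;\; b\neq b'$ \\
\hline
\end{tabular}
\end{center}
If these conditions hold, then $G$ is solvable.
\end{teo}

In the table $A$ is written additively, and the entries of each vector are non-zero, generate $A$ and have sum $0$. Thus $F$ is always a quotient of a Fermat curve, and it is hyperelliptic in types II--VI. Every type occurs with $|A|$ arbitrarily large (Remark \ref{examples}).

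The theorem describes all product-quotient surfaces with $p_g=0$, apart from finitely many families (Corollary \ref{finite}). It also gives a Jordan-type theorem for isotrivial pencils in the plane (Corollary \ref{pencils}) and, for large $G$, the list of the surfaces satisfying the criterion of \cite{BP16} for maximal Picard number (Corollary \ref{picard}). The constant $N$ comes from a compactness argument and we do not compute it. So we do not list the finitely many remaining families, and we do not obtain the explicit bounds asked for in \cite{MP10} and \cite{BP16}.

The proof makes no use of the singularities of $T$. As in \cite{BP16}, we read $p_g(S)$ from the representations of $G$ on the holomorphic forms of the two curves. We take a sequence of examples with $p_g(S)=o(|G|)$ and pass to a limit group, in the sense of marked groups (\cite{Gr84}). A positivity argument allows us to replace $G$ by a subgroup of bounded index whose centre has bounded index (Section \ref{sec-reduction}). The representations of the limit group then move in continuous families, along which the Chevalley--Weil multiplicities are step functions. Comparing their jumps for $C$ and $F$ yields the table (Section \ref{sec-central}).

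Several ingredients have precedents. For cyclic groups and three branch points, the problem is close to that of finding the Fermat quotients with a given CM type, solved by Koblitz--Rohrlich \cite{KR78} and Aoki \cite{Ao91}; the coincidences in types III and IV are of the kind found in that theory. The curve $C$ of type II belongs to the dihedral case of Schwarz's list. For $C=F$, the condition $p_g=0$ is a strong form of Streit's criterion for complex multiplication \cite{St01}, studied for hyperelliptic and superelliptic curves in \cite{MuPi} and \cite{OS}. Our analysis of the jumps is in the spirit of the interlacing criterion of Beukers and Heckman \cite{BH89}.

\bigskip\noindent
\textbf{Notations and conventions.} We work over $\mC$. Curves are smooth, projective and connected, and groups act on them faithfully. Representations are finite-dimensional and unitary, and $\bar\rho$ is the complex conjugate of $\rho$. We write $|x|$ for the order of an element $x$, $Z(G)$ for the centre of $G$ and $G'$ for its derived subgroup. The fractional part of $t$ is $\{t\}\in[0,1)$. If a unitary matrix $U$ has eigenvalues $e^{2\pi i\alpha_1},\ldots,e^{2\pi i\alpha_d}$, we put $\age U=\sum_j\{\alpha_j\}$.

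\section{Group-theoretic preliminaries}

Let $G$ act on a curve $C$, and let $V_C$ be the $G$-module $H^0(C,K_C)$. The \emph{local monodromy} at a branch point of $C\lr C/G$ of order $m$ is the element which fixes a point above it and rotates the tangent line by $e^{2\pi i/m}$; it is defined up to conjugacy. When $C/G\cong\mP^1$, the local monodromies can be chosen so as to form a \emph{generating vector} $\V=(g_1,\ldots,g_r)$: they are non-trivial, generate $G$ and have product $1$. Conversely, every generating vector comes from a cover of $\mP^1$.

\begin{proposition}[Chevalley--Weil, \cite{CW34}]\label{CW}
Let $g_1,\ldots,g_r$ be the local monodromies of $C\lr C/G$. An irreducible representation $\rho$ of degree $d$ occurs in $V_C$ with multiplicity
\[
m_C(\rho)=d\,\big(g(C/G)-1\big)+\sum_{i=1}^r\age\rho(g_i)+\delta,
\]
where $\delta=1$ if $\rho$ is trivial and $\delta=0$ otherwise.
\end{proposition}

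For a tuple $\V=(g_1,\ldots,g_r)$ with product $1$ in any group, and a representation $\rho$ of degree $d$, set
\[
h_\V(\rho)=-d+\sum_{i=1}^r\age\rho(g_i).
\]
Taking determinants shows that this is an integer. Moreover
\begin{equation}\label{eq-sum}
h_\V(\rho)+h_\V(\bar\rho)=-2d+\sum_{i=1}^r\rk(\rho(g_i)-1).
\end{equation}
Applying Proposition \ref{CW} to the image of $\rho$, we get

\begin{corollary}\label{nonneg}
If $\rho$ is a non-trivial irreducible representation of $\langle g_1,\ldots,g_r\rangle$ with finite image, then $h_\V(\rho)\geq 0$.
\end{corollary}

We also need the following standard facts.

\begin{lemma}\label{groups}
\begin{itemize}
\item[$(a)$] No group is the union of two proper subgroups. If a group is the union of three proper subgroups, these are the preimages of the three subgroups of order $2$ in a quotient $\mZ_2\times\mZ_2$.
\item[$(b)$] If a coset of a finite group is the union of two strictly smaller cosets, then these are its two halves, that is, the two cosets of a subgroup of index $2$ contained in it.
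\item[$(c)$] Let $G$ be a finite non-abelian group on two generators whose irreducible representations have degree at most $2$. Then $G$ has an abelian subgroup of index $2$.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(a)$ is Scorza's theorem, see \cite{BBM70}, and $(b)$ follows by counting. For $(c)$, by \cite[Theorem 12.11]{Is76} either the conclusion holds or $|G/Z(G)|=8$. In the second case $G/Z(G)$, having two generators, contains an element of order $4$. A lift of it generates with $Z(G)$ the required subgroup.
\end{proof}

\section{The geometric genus and the six series}

From now on $g(C),g(F)\geq 2$. Holomorphic forms extend across the resolution of a quotient singularity (\cite{Fre71}), so
\begin{equation}\label{eq-pg}
p_g(S)=\dim(V_C\otimes V_F)^G=\sum_\rho m_C(\rho)\,m_F(\bar\rho).
\end{equation}
For $g\in G$, let $a(g)$ be the age of $g$ on $\overline{V_F}$ divided by $g(F)$.

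\begin{proposition}\label{age}
Let $g_1,\ldots,g_r$ be the local monodromies of $C\lr C/G$. Then
\begin{equation}\label{eq-age}
\frac{p_g(S)-g(F/G)}{g(F)}=g(C/G)-1+\sum_{i=1}^r a(g_i).
\end{equation}
Moreover, for every $g\neq 1$,
\begin{equation}\label{eq-lower}
a(g)\geq\frac{1}{2\pi}\Big(1-\frac{1}{g(F)}\Big)\geq\frac{1}{4\pi}.
\end{equation}
\end{proposition}
\begin{proof}
The module $\overline{V_F}$ contains $\rho$ with multiplicity $m_F(\bar\rho)$, so \eqref{eq-age} follows by inserting Proposition \ref{CW} in \eqref{eq-pg}. If $g\neq1$, the Lefschetz formula gives $2\operatorname{Re}\tr(g\,|\,V_F)=2-|\mathrm{Fix}_F(g)|\leq 2$. Writing the eigenvalues of $g$ on $\overline{V_F}$ as $e^{2\pi i\alpha_j}$ with $0\leq\alpha_j<1$, we obtain
\[
2\pi\sum_j\alpha_j\geq\sum_j(1-\cos 2\pi\alpha_j)\geq g(F)-1.\qedhere
\]
\end{proof}

The next result holds for groups of any order.

\begin{proposition}\label{rational}
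If condition $(iv)$ of the Theorem holds, then $S$ is rational.
\end{proposition}
\begin{proof}
Unirational surfaces are rational (\cite[Chapter V]{Be96}), so it is enough to embed the function field $L$ of $(C\times F)/A$ in that of a rational surface. Take coordinates $v$ on $C/A$ and $w$ on $F/A$. Let $v_i$, $w_j$ be the finite branch points and $g_i$, $\ell_j$ their local monodromies. By Kummer theory, $L$ is generated over $\mC(v,w)$ by the radicals
\[
R_\chi=\prod_i(v-v_i)^{\chi(g_i)}\prod_j(w-w_j)^{-\chi(\ell_j)},\qquad \chi\in\mathrm{Hom}(A,\mathbb{Q}/\mZ),
\]
which are well defined up to factors in $\mC(v,w)^*$. Put $n=|A|$.

In type I, place $x,y,z$ at $0,1,\infty$ on both lines. Then $R_\chi=U_1^{\chi(x)}U_2^{\chi(y)}$, where $U_1=v/w$ and $U_2=(v-1)/(w-1)$. Since $\mC(v,w)=\mC(U_1,U_2)$, we have $L\subseteq\mC(U_1^{1/n},U_2^{1/n})$.

In the other types, place the monodromies $x,y,b$ of $F$ at $w=0,\infty,1$. We find $c\in\mC(v,w)$ such that $L$ lies in the function field of a geometrically irreducible curve of genus $0$ over $\mC(c^{1/n})$. Such a field is rational by the Noether--Enriques theorem (\cite[Chapter III]{Be96}).

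\medskip\noindent
$\bullet$ Types II and III. Take all branch points of $C$ to be finite. Let $P(v)$ be the quadratic polynomial vanishing at the first two, and $Q(v)$ the one vanishing at the others; in type III, $Q$ is a square. Set $c=P/(Qw)$. As $y=b-x$, we get $R_\chi=c^{\chi(x)}(P/c-Q)^{\chi(b)}$. The curve is a double cover of the $v$-line with two branch points.

\medskip\noindent
$\bullet$ Type IV. Place $u+b,u,y$ at $v=0,1,\infty$ and set $c=v(v-1)/w^2$. Then $R_\chi=c^{\chi(u)}\big(v(w-1)\big)^{\chi(b)}$. On the smooth conic $v(v-1)=cw^2$, the function $v(w-1)$ has odd order exactly at the two points where $w=1$. So its square root defines a curve of genus $0$.

\medskip\noindent
$\bullet$ Type V. Place the three monodromies of $C$, in order, at $v=0,\infty,1$ and set $c=v/w$. Then $R_\chi=c^{\chi(x)}(v-1)^{\chi(b')}(v/c-1)^{\chi(b)}$. The curve is a $(\mZ_2\times\mZ_2)$-cover of the $v$-line with three branch points $1,c,\infty$, so it has genus $0$.

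\medskip\noindent
$\bullet$ Type VI. Place the four monodromies of $C$, in order, at $v=0,\infty,v_1,v_2$ and set $c=v/w$. Then
\[
R_\chi=c^{\chi(x)}\big((v-v_1)(v-v_2)\big)^{\chi(b')}\big((v-v_2)(v/c-1)\big)^{\chi(b)}.
\]
Again we have a $(\mZ_2\times\mZ_2)$-cover with three branch points, namely $v_1,v_2,c$.
\end{proof}

\begin{remark}\label{examples}
Here are examples for all large $n$; in types II--VI put $y=b-x$.
\begin{itemize}
\item Type I: $A=\mZ_n\times\mZ_n$ acting on the Fermat curve of degree $n$. With $U_1=X^{-n}$ and $U_2=Y^{-n}$, the projection to $C/A$ becomes the plane pencil $vX^n+(1-v)Y^n=1$.
\item Types II and III: $A=\mZ_{2n}$, $x=1$, $b=n$.
\item Type IV: $A=\mZ_{2n}$ with $n$ odd, $u=1$, $b=n$.
\item Types V and VI: $A=\mZ_{2n}\times\mZ_2$, $x=(1,0)$, $b=(0,1)$, $b'=(n,1)$.
\end{itemize}
The full group $\mathcal{S}_3\ltimes(\mZ_n\times\mZ_n)$ of the Fermat curve shows that the index $6$ cannot be lowered.
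\end{remark}

\section{Reduction to groups with large centre}\label{sec-reduction}

\begin{definition}
A sequence of standard isotrivial fibrations $S_k\lr(C_k\times F_k)/G_k$, with $g(C_k),g(F_k)\geq2$, is called \emph{thin} if $|G_k|\to\infty$ and $p_g(S_k)/|G_k|\to 0$.
\end{definition}

Fix a thin sequence. We pass to subsequences freely and often omit the index $k$. Hurwitz's bound gives $g(F)>|G|/84$, so the right-hand side of \eqref{eq-age} is at most $o(1)$. If $g(C/G)=1$ then $r\geq1$, because $g(C)\geq2$. Hence \eqref{eq-lower} forces $g(C/G)=0$ and $r\leq 6$ for large $k$. The same holds for $F$. So the two actions are given by generating vectors
\[
\V=(g_1,\ldots,g_r)\ \text{ for } C,\qquad \W=(\ell_1,\ldots,\ell_s)\ \text{ for } F,
\]
with $3\leq r,s\leq6$ independent of $k$. By Proposition \ref{CW},
\begin{equation}\label{eq-regular}
V_F \text{ is contained in five copies of the regular representation of } G.
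\end{equation}

Let $\Phi$ be the free group on the letters $g_1,\ldots,g_r,\ell_1,\ldots,\ell_s$; it maps onto every $G_k$. By a diagonal argument, we may assume that each word is either trivial in $G_k$ for all large $k$, or non-trivial for all large $k$. The \emph{limit group} $\Gamma$ is the quotient of $\Phi$ by the words of the first kind. Any finite set of equalities and inequalities between words which holds in $\Gamma$ holds in $G_k$ for large $k$. We regard $\V$ and $\W$ also as tuples in $\Gamma$; their entries are non-trivial. Although each of them generates $G_k$, it need not generate $\Gamma$.

Let $\Lambda\subseteq\Gamma$ be the normal subgroup of the elements with finitely many conjugates. A finite conjugacy class is permuted by the letters, and this is expressed by finitely many relations. So an element of $\Lambda$ has a bounded number of conjugates in $G_k$. For an element outside $\Lambda$, the number of conjugates in $G_k$ tends to infinity.

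Let $n_i\leq\infty$ be the order of $g_i$ in $\Gamma/\Lambda$. Put $u_i=g_i^{n_i}$ if $n_i$ is finite, and $u_i=1$ otherwise.

\begin{lemma}\label{equidistribution}
With the convention $1/\infty=0$, we have
\[
a(g_i)=\frac12\Big(1-\frac1{n_i}\Big)+\frac{a(u_i)}{n_i}+o(1).
\]
\end{lemma}
\begin{proof}
Write $g=g_i$ and $n=n_i$. Let $\nu_k$ be the probability measure on $\mR/\mZ$ which counts the eigenvalues of $g$ on $\overline{V_F}$. We may assume that $\nu_k$ converges weakly to a measure $\nu$.

By \eqref{eq-regular} and the orthogonality relations, $\sum_{\gamma\in G}|\tr(\gamma\,|\,V_F)|^2\leq 25|G|^2$. So an element $\gamma$ with $c$ conjugates satisfies $|\tr(\gamma\,|\,V_F)|/g(F)\leq 420/\sqrt c$. Taking $\gamma=g^j$, we see that the $j$-th Fourier coefficient of $\nu$ vanishes whenever $g^j\notin\Lambda$. Thus $\nu$ is invariant under translation by $1/n$ if $n<\infty$, and it is the Lebesgue measure if $n=\infty$. In the first case put
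\[
f(t)=\{t\}-\frac1n\sum_{j=0}^{n-1}\Big\{t+\frac jn\Big\}=\{t\}-\frac12\Big(1-\frac1n\Big)-\frac{\{nt\}}{n},
\]
and in the second put $f(t)=\{t\}-\frac12$. In both cases $\int f\,d\nu=0$, and we must prove that $\int f\,d\nu_k\to\int f\,d\nu$.

We may assume that the order $m$ of $g$ in $G_k$ is constant or tends to infinity. If it is constant, all the measures are supported on a fixed finite set and the claim is clear. Otherwise, \eqref{eq-regular} shows that $\nu_k$ gives mass at most $420/m$ to each point of $\frac1m\mZ/\mZ$. Then $\nu$ has bounded density, so it does not charge the discontinuities of $f$, and the claim follows.
\end{proof}

\begin{proposition}\label{reduction}
After passing to a subsequence, there are normal subgroups $H_k\subseteq G_k$ such that $[G_k:Z(H_k)]$ is bounded and the resolutions of $(C_k\times F_k)/H_k$ form a thin sequence.
\end{proposition}
\begin{proof}
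By \eqref{eq-age} and Lemma \ref{equidistribution},
\begin{equation}\label{eq-balance}
-1+\frac12\sum_{i}\Big(1-\frac1{n_i}\Big)+\sum_i\frac{a(u_i)}{n_i}=o(1).
\end{equation}
Suppose that $\sum(1-1/n_i)\geq2$. Then equality holds and, by \eqref{eq-lower}, all the $u_i$ are trivial. So $g_i$ has order at most $n_i$ in $G$, and the Riemann--Hurwitz formula gives $g(C)\leq1$, a contradiction.

Therefore $\sum(1-1/n_i)<2$, and the group
\[
\Delta=\langle g_1,\ldots,g_r\;|\;g_1\cdots g_r=1,\ \ g_i^{n_i}=1\text{ whenever } n_i<\infty\rangle
\]
is finite cyclic or a spherical triangle group. In particular it is finite, and so are all the $n_i$. Let $H$ be the normal closure of $u_1,\ldots,u_r$ in $G$. Then $G/H$ is a quotient of $\Delta$, so $D=[G:H]$ is bounded. Since $u_i\in\Lambda$, the group $H$ is generated by a conjugation-invariant set of bounded size. Hence the centralizer of $H$ has bounded index in $G$, and so does $Z(H)$.

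In particular the elements of $H$ have a bounded number of conjugates, so $g_i$ has order exactly $n_i$ in $G/H$ for large $k$. The Riemann--Hurwitz formula gives
\[
g(C/H)-1=D\Big(-1+\frac12\sum_i\Big(1-\frac1{n_i}\Big)\Big).
\]
The curve $C/H$ has $D/n_i$ points over the $i$-th branch point, and at each of them the local monodromy of $C\lr C/H$ is a $G$-conjugate of $u_i$. So the right-hand side of \eqref{eq-age} for the group $H$ is $D$ times the left-hand side of \eqref{eq-balance}, and tends to $0$. Finally $g(F/H)$ is bounded, because $F/H\lr\mP^1$ has degree $D$ and at most six branch points. As $g(F)\leq5D|H|$, the new sequence is thin.
\end{proof}

\section{The case where the centre has bounded index}\label{sec-central}

In this section we consider a thin sequence with $[G_k:Z(G_k)]$ bounded, and we define $\V$, $\W$, $\Phi$ and $\Gamma$ as above.

The group $\Phi$ has finitely many subgroups of a given index, so we may assume that the kernel of $\Phi\lr G_k/Z(G_k)$ does not depend on $k$. Its image in $\Gamma$ is central and of finite index. Since each vector generates $G_k$, the subgroups $\Gamma_\V,\Gamma_\W\subseteq\Gamma$ generated by $\V$ and $\W$ satisfy
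\[
\Gamma=\Gamma_\V\, Z(\Gamma)=\Gamma_\W\, Z(\Gamma).
\]
In particular, \emph{irreducible representations of $\Gamma$ remain irreducible on $\Gamma_\V$ and on $\Gamma_\W$.}

By Schur's theorem $\Gamma'$ is finite. So the torsion elements of $\Gamma$ form a finite normal subgroup $M\supseteq\Gamma'$, and $\Gamma/M$ is free abelian. Moreover $\Gamma$ is finitely presented, hence $G_k=\Gamma/K_k$ for large $k$. Each non-trivial element of $\Gamma$ lies in only finitely many $K_k$. Thus for large $k$ we have $K_k\cap M=1$, which implies that $K_k$ is central.

The groups $\Gamma_\V$ and $\Gamma_\W$ map onto $G_k$, so they are infinite. Choose a homomorphism $\deg\colon\Gamma\lr\mZ$ which is non-zero on all entries of infinite order of $\V$ and $\W$. We call an entry \emph{positive}, \emph{negative} or \emph{torsion} according as its degree is positive, negative or zero. Each vector has at least one positive and one negative entry. We say that a vector is \emph{short} if it has exactly one of each, and \emph{long} otherwise. A short vector has a torsion entry, since $r,s\geq3$.

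\subsection{Multiplicities as step functions}

An irreducible representation $\rho$ of $\Gamma$ is called \emph{generic} if no entry of infinite order of $\V$ or $\W$ has the eigenvalue $1$ in $\rho$.

\begin{proposition}\label{vanishing}
If $\rho$ is generic, then $h_\V(\rho)\geq0$, $h_\W(\rho)\geq0$ and $h_\V(\rho)\,h_\W(\bar\rho)=0$.
\end{proposition}
\begin{proof}
Consider the torus $\mathbb{T}=\mathrm{Hom}(\Gamma/M,U(1))$. For $\theta$ in a small ball $B$ around $1\in\mathbb{T}$, the integers $h_\V(\rho\otimes\theta)$ and $h_\W(\overline{\rho\otimes\theta})$ depend continuously on $\theta$, so they are constant.

The central subgroup $K_k$ acts in $\rho$ by scalars and embeds in $\Gamma/M$. So the $\theta$ for which $\rho\otimes\theta$ factors through $G_k$ form a coset of $\mathrm{Hom}(\Gamma/MK_k,U(1))$, a group of order $|G_k|/|M|$. A non-zero element of $\Gamma/M$ lies in the image of only finitely many $K_k$. By Weyl's criterion these cosets become equidistributed in $\mathbb{T}$, so a proportion of their points bounded away from zero lies in $B$. If $\rho\otimes\theta\cong\rho\otimes\theta'$ then $(\theta/\theta')^{\dim\rho}=1$, so each isomorphism class arises a bounded number of times.

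Hence there is $c>0$ such that, for large $k$, the group $G_k$ has at least $c|G_k|$ non-trivial irreducible representations $\pi$ with $m_C(\pi)=h_\V(\rho)$ and $m_F(\bar\pi)=h_\W(\bar\rho)$. These two numbers are therefore non-negative, and their product is zero by \eqref{eq-pg} and thinness. The same argument for $\bar\rho$ gives $h_\W(\rho)\geq0$.
\end{proof}

Now let $\rho$ be any irreducible representation of $\Gamma$, of degree $d$. For $t\in\mR/\mZ$ set
\[
\rho_t(\gamma)=e^{2\pi it\deg\gamma}\rho(\gamma).
\]
This is generic for all but finitely many $t$, and $h_\V(\rho_t)$ is a step function of $t$. Its jump as $t$ increases through $t_0$ is
\begin{equation}\label{eq-jump}
\sum_{g_i\text{ negative}}\dim\ker(\rho_{t_0}(g_i)-1)\;-\sum_{g_i\text{ positive}}\dim\ker(\rho_{t_0}(g_i)-1).
\end{equation}
Let $r^+$ and $r^-$ be the numbers of positive and negative entries of $\V$. By \eqref{eq-sum}, for generic $\rho_t$ the sum $h_\V(\rho_t)+h_\V(\overline{\rho_t})$ equals
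\[
e_\V(\rho)=(r^++r^--2)\,d+\sum_{g_i\text{ torsion}}\rk(\rho(g_i)-1).
\]
Define $e_\W(\rho)$ in the same way, and say that $\rho$ is \emph{active} if $e_\V(\rho)>0$ and $e_\W(\rho)>0$. In the lemmas below the roles of $\V$ and $\W$ can be exchanged.

\begin{lemma}\label{step}
If $\rho$ is active, then for generic $\rho_t$
\[
\frac{h_\V(\rho_t)}{e_\V(\rho)}=\frac{h_\W(\rho_t)}{e_\W(\rho)}\in\{0,1\},
\]
and both values occur.
\end{lemma}
\begin{proof}
Apply Proposition \ref{vanishing} to $\rho_t$ and $\overline{\rho_t}$. If $h_\V(\rho_t)>0$, then $h_\W(\overline{\rho_t})=0$, so $h_\W(\rho_t)>0$, so $h_\V(\overline{\rho_t})=0$; both quotients are $1$. If $h_\V(\rho_t)=0$, then $h_\V(\overline{\rho_t})>0$, so $h_\W(\rho_t)=0$. The mean of $h_\V(\rho_t)$ over $t$ is
\[
(r^++r^--2)\,\frac d2+\sum_{g_i\text{ torsion}}\age\rho(g_i),
\]
which is positive because $e_\V(\rho)>0$. The mean of $h_\V(\overline{\rho_t})$ is positive for the same reason, so both values occur.
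\end{proof}

\begin{lemma}\label{long}
Let $\V$ be long and $\rho$ active. Then $d=1$, the torsion entries of $\V$ lie in $\ker\rho$, and $r^+,r^-\leq2$.
\end{lemma}
\begin{proof}
By symmetry assume $r^-\leq r^+$, so that $r^+\geq2$. By Lemma \ref{step} there is an upward jump of size $e_\V(\rho)$ at some $t_0$. Then \eqref{eq-jump} gives
\[
r^-d\;\geq\; e_\V(\rho)\;\geq\;(r^++r^--2)\,d\;\geq\; r^-d.
\]
Equality holds throughout. So $r^+=2$, the torsion entries act trivially, and the negative entries act trivially in $\rho_{t_0}$, hence by scalars in $\rho$. The images of the two positive entries then have scalar product, so they commute. Thus $\rho(\Gamma_\V)$ is abelian and $d=1$.
\end{proof}

\begin{lemma}\label{short}
Let $\V$ be short, with positive entry $x$ and negative entry $y$, and let $\rho$ be active. Then $e_\V(\rho)=1$, and $\rho(x)$, $\rho(y)$ have simple eigenvalues. The function $h_\V(\rho_t)$ jumps down exactly where $\rho_t(x)$ has the eigenvalue $1$, and it jumps up exactly where $\rho_t(y)$ does.
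\end{lemma}
\begin{proof}
Put $e=e_\V(\rho)$. Let $\mu_x$, $\mu_y$ be the multiplicities of the eigenvalue $1$ in $\rho_{t_0}(x)$ and $\rho_{t_0}(y)$, and suppose that one of them is positive, say $\mu_x$. Some positive power of $x$ is central, so it acts in $\rho_{t_0}$ by a scalar, which must be $1$. Since $\langle x\rangle$ has finite index in $\Gamma_\V$, the group $\rho_{t_0}(\Gamma_\V)$ is finite. It is non-trivial because $e>0$. For $t$ slightly smaller than $t_0$, Corollary \ref{nonneg} gives
\[
0\leq h_\V(\rho_{t_0})=h_\V(\rho_t)-\mu_x,\qquad 0\leq h_\V(\overline{\rho_{t_0}})=h_\V(\overline{\rho_t})-\mu_y.
\]
One of $h_\V(\rho_t)$, $h_\V(\overline{\rho_t})$ is zero by Lemma \ref{step}, so one of $\mu_x$, $\mu_y$ is zero. Hence the jump $\mu_y-\mu_x$ is non-zero, and it must be $\pm e$. This proves the statement on the jumps. It also shows that every eigenvalue of $\rho(x)$ and of $\rho(y)$ has multiplicity exactly $e$.

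Now consider the representation $\mathrm{Ad}=\rho\otimes\bar\rho$ of $\Gamma_\V$. It has finite image and contains the trivial representation once. Applying Corollary \ref{nonneg} and \eqref{eq-sum} to its other constituents, we obtain Scott's inequality (\cite{Sc77})
\[
2(d^2-1)\leq\sum_i\rk(\mathrm{Ad}(g_i)-1).
\]
The $i$-th term is the codimension of the centralizer of $\rho(g_i)$ in the matrix algebra. For $x$ and $y$ this centralizer has dimension $de$. For a torsion entry with $\rk(\rho(g_i)-1)=e_i$, it has dimension at least $(d-e_i)^2+e_i$. Since $\sum e_i=e$, we get
\[
2(d^2-1)\leq 2(d^2-de)+\sum_i(2de_i-e_i^2-e_i)=2d^2-\sum_i(e_i^2+e_i).
\]
Therefore $e=1$.
\end{proof}

\begin{corollary}\label{spectra}
Let $\V$ and $\W$ be short, with positive entries $x$, $x'$ and negative entries $y$, $y'$. If $\rho$ is active, then $\rho(x)$ and $\rho(x')$ have the same eigenvalues, and so do $\rho(y)$ and $\rho(y')$.
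\end{corollary}
\begin{proof}
By Lemmas \ref{step} and \ref{short}, the matrices $\rho_t(x)$ and $\rho_t(x')$ have the eigenvalue $1$ for the same values of $t$. Counting these values gives $d\cdot\deg x=d\cdot\deg x'$, so the degrees agree and hence so do the spectra. The argument for $y$ and $y'$ is the same.
\end{proof}

\subsection{The case where $\Gamma$ is abelian}

\begin{proposition}\label{abelian}
If $\Gamma$ is abelian, then for large $k$ the group $A=G_k$ acts on $C_k$ and $F_k$ as in one of the types $\mathrm{I}$--$\mathrm{VI}$, up to exchanging the two curves.
\end{proposition}
\begin{proof}
It is enough to establish the relations of the table in $\Gamma$. We use additive notation, so that characters are homomorphisms $\chi\colon\Gamma\lr\mR/\mZ$ and $\chi_t=\chi+t\deg$. If $b\neq0$, the characters with $\chi(b)\neq0$ form the complement of a proper subgroup of the dual group, so they generate it. Consequently:
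\begin{equation}\label{eq-separate}
\text{if $\chi(\gamma)=\chi(\gamma')$ for all $\chi$ with $\chi(b)\neq0$, then $\gamma=\gamma'$.}
\end{equation}

\medskip\noindent
\textbf{Case (a): both vectors are long.} Every character is active, so by Lemma \ref{long} there are no torsion entries and $r,s\leq4$. If $r=4$, take $\chi=0$ and $t>0$ small. Then $h_\V(\chi_t)=r^--1=1$ and $e_\V(\chi)=2$, against Lemma \ref{step}. So $r=3$, and likewise $s=3$.

For $\gamma$ of infinite order, consider on the dual group the function
\[
\psi_\gamma(\chi)=\{\chi(\gamma)\}-\frac12=-\sum_{j\neq0}\frac{e^{2\pi i\chi(j\gamma)}}{2\pi ij},
\]
where the series converges in $L^2$. Lemma \ref{step} says that $\sum_i\psi_{g_i}=\sum_j\psi_{\ell_j}$ in $L^2$. We have $\psi_{-\gamma}=-\psi_\gamma$. The $\psi_\gamma$ with $\deg\gamma>0$ are linearly independent: in a non-trivial combination, the Fourier coefficient at an element $\gamma$ of least degree occurring in it cannot cancel. A triple of non-zero elements with sum $0$ contains no pair $\gamma,-\gamma$. Hence $\V$ and $\W$ agree up to order. This is type I.

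\medskip\noindent
\textbf{Case (b): $\V$ is long and $\W$ is short.} A character is active if and only if it is non-zero on some torsion entry of $\W$, and then it is non-zero on exactly one (Lemma \ref{short}). If $\W$ had two torsion entries, some character would be non-zero on both, by Lemma \ref{groups}$(a)$. So $\W=(x,y,b)$ with $x$ positive, $y$ negative and $b$ torsion, and $\chi$ is active if and only if $\chi(b)\neq0$. By Lemma \ref{long} and \eqref{eq-separate}, $\V$ has no torsion entries and $r\leq4$.

Fix an active $\chi$. For $\deg\gamma\neq0$ put
\[
E(\gamma)=\{t\in\mR/\mZ\;|\;\chi_t(\gamma)=0\}.
\]
This is a coset with $|\deg\gamma|$ elements. If $E(\gamma)=E(\gamma')$ and the two degrees have the same sign, then $\deg\gamma=\deg\gamma'$ and $\chi(\gamma)=\chi(\gamma')$. By Lemmas \ref{step} and \ref{short}, the function $h_\V(\chi_t)$ jumps down exactly on $E(x)$ and up exactly on $E(y)$.

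\medskip\noindent
$\bullet$ $r=4$. Let $g_1,g_2$ be positive and $g_3,g_4$ negative. The generic values of $h_\V(\chi_t)$ are $0$ and $2$. Suppose that a positive and a negative entry vanish under $\chi_{t_0}$. For $t$ near $t_0$ and different from it, their fractional parts have sum close to $1$, and so do those of the other two entries. Then $h_\V(\chi_t)=1$, which is impossible. As all jumps have size $2$, it follows that $E(g_1)=E(g_2)=E(x)$ and $E(g_3)=E(g_4)=E(y)$. By \eqref{eq-separate} we get $\V=(x,x,y,y)$, and so $2b=-2(x+y)=0$. This is type II.

\medskip\noindent
$\bullet$ $r=3$. Changing the sign of $\deg$ and exchanging $x$ with $y$ if necessary, let $g_1,g_2$ be positive and $g_3$ negative. If two entries vanish under $\chi_{t_0}$ then all three do, and the jump at $t_0$ is $-1$. Hence
\[
E(x)=E(g_1)\cup E(g_2),\qquad E(y)=E(g_3)\setminus\big(E(g_1)\cap E(g_2)\big).
\]
By Lemma \ref{groups}$(b)$ there are two possibilities.
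\begin{itemize}
\item[(1)] One of $E(g_1)$, $E(g_2)$ equals $E(x)$, say the first. Then $E(g_3)$ is the disjoint union of the cosets $E(y)$ and $E(g_2)$, which must be its two halves. So $\deg g_1+\deg g_2=2\deg g_2$, and $E(g_1)=E(g_2)=E(x)$. It follows that $\chi_t(x)=\frac12$ on $E(y)$. Thus $\chi(g_1)=\chi(g_2)=\chi(x)$ and $\chi(b)=\frac12$.
\item[(2)] $E(g_1)$ and $E(g_2)$ are the two halves of $E(x)$. Then $\deg g_1=\deg g_2$, $E(x)=E(2g_1)$ and $E(y)=E(g_3)$. Thus $\chi(x)=\chi(2g_1)$, $\chi(y)=\chi(g_3)$ and $\chi(g_2-g_1)=\frac12$.
\end{itemize}
We have $\deg x=\deg g_1$ in (1) and $\deg x=2\deg g_1$ in (2), so the same possibility occurs for all active $\chi$. Now apply \eqref{eq-separate}. In (1) we obtain $g_1=g_2=x$ and $2b=0$, so $g_3=-2x=2y$; this is type III. In (2) we obtain $x=2g_1$ and $y=g_3$, so $b=g_2-g_1$, and $2b=0$; this is type IV.

\medskip\noindent
\textbf{Case (c): both vectors are short.} Let $x',y'$ be the positive and negative entries of $\V$, and $x,y$ those of $\W$. Let $M_\V$, $M_\W$ be the non-zero subgroups generated by the torsion entries. A character $\chi$ is active if and only if it is non-zero on both. In that case it is non-zero on exactly one torsion entry of each vector, and $\chi(x)=\chi(x')$, $\chi(y)=\chi(y')$ by Corollary \ref{spectra}. We use Lemma \ref{groups}$(a)$ in its dual form:
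\begin{itemize}
\item[$(*)$] if $M_1,M_2,M_3\subseteq\Gamma$ are non-zero subgroups and no character is non-zero on all three, then they are generated by three distinct elements of order $2$ with sum $0$.
\end{itemize}

Suppose that one of the vectors, say $\V$, has two torsion entries $b_1,b_2$. Applying $(*)$ to $\langle b_1\rangle$, $\langle b_2\rangle$, $M_\W$, we see that $b_1,b_2$ are distinct of order $2$ and that $M_\W=\{0,b\}$ with $b=b_1+b_2$. This holds for every pair of torsion entries of $\V$, so there is no third one. By the same argument two torsion entries of $\W$ would be distinct, so $\W=(x,y,b)$. Every $\chi$ with $\chi(b)\neq0$ is active, hence $x=x'$ and $y=y'$ by \eqref{eq-separate}. This is type VI.

Finally, suppose that $\V=(x',y',b')$ and $\W=(x,y,b)$. If $x=x'$ and $y=y'$, we have type I. Otherwise we may assume $y\neq y'$. Applying $(*)$ to $\langle b\rangle$, $\langle b'\rangle$, $\langle y'-y\rangle$, we see that $b,b'$ are distinct of order $2$ and that $y'=y+b+b'$. Then $x'=x$, and this is type V.
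\end{proof}

\subsection{The case where $\Gamma$ is not abelian}

\begin{lemma}\label{reflection}
Suppose that $\Gamma$ is not abelian. Then each of $\V$, $\W$ is short and has exactly one torsion entry. This entry has order $2$, both in $\Gamma$ and in $\Gamma/\Gamma'$. Every irreducible representation of degree greater than $1$ is active and has degree $2$, and the two torsion entries have trace $0$ in it.
\end{lemma}
\begin{proof}
The irreducible representations of $\Gamma$ separate its elements, because the quotients $G_k$ do. So there is one, say $\rho$, of degree $d\geq2$. Any such $\rho$ is active: if $e_\V(\rho)=0$, then $\V$ is short and its torsion entries act trivially, so $\rho(\Gamma_\V)$ would be cyclic; and similarly for $\W$. By Lemma \ref{long} both vectors are short.

By Lemma \ref{short}, one torsion entry $b$ of $\V$ has eigenvalues $(\zeta,1,\ldots,1)$ in $\rho$, with $\zeta\neq1$, and the other torsion entries act trivially. For any character $\varepsilon$ of degree $1$ we also have $e_\V(\rho\otimes\varepsilon)=1$. Suppose that $b_1$ is a second torsion entry of $\V$. Then $\varepsilon(b_1)=1$ for all $\varepsilon$, since otherwise $b_1$ would contribute $d\geq2$ to $e_\V(\rho\otimes\varepsilon)$. In an irreducible representation $\pi$ of degree at least $2$, we then have $\det\pi(b_1)=1$ and $\rk(\pi(b_1)-1)\leq1$, so $\pi(b_1)=1$. Hence $b_1=1$, a contradiction.

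Take $\varepsilon=\det\rho$. In $\rho\otimes\varepsilon$ the eigenvalues of $b$ are $(\zeta^2,\zeta,\ldots,\zeta)$, and only one of them differs from $1$. So $d=2$ and $\zeta=-1$. For arbitrary $\varepsilon$ the eigenvalues are $\pm\varepsilon(b)$, and one of them is $1$; so $\varepsilon(b)=\pm1$. Therefore $b^2$ acts trivially in all irreducible representations, and $b^2=1$. Finally $b\notin\Gamma'$, because $\det\rho(b)=-1$. The same applies to $\W$.
\end{proof}

\begin{proposition}\label{nonabelian}
Suppose that $\Gamma$ is not abelian. Then for large $k$ the group $G_k$ has an abelian subgroup of index $2$ which acts as in type $\mathrm{I}$. Moreover $C_k\lr C_k/G_k$ has three branch points, exactly one of which has order $2$.
\end{proposition}
\begin{proof}
By Lemma \ref{reflection}, the entries of $\V$ are $x,y,b$ and those of $\W$ are $x',y',b'$, respectively positive, negative and of order $2$. This gives the last assertion.

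We first work in $\Gamma/\Gamma'$, with additive notation. The characters which are non-zero on both $b$ and $b'$ form a coset of the annihilator of $\langle b,b'\rangle$, so their common kernel is $\{0,b+b'\}$. They are active. By Corollary \ref{spectra}, both $x-x'$ and $y-y'$ lie in $\{0,b+b'\}$. Their sum is $b+b'$, so one of them is zero. Changing the sign of $\deg$ if necessary, we may assume that $x=x'$ in $\Gamma/\Gamma'$.

By Corollary \ref{spectra} again, $x$ and $x'$ have the same trace in every irreducible representation. The same holds for $y$ and $y'$, unless there is a character $\varepsilon\colon\Gamma\lr U(1)$ with $\varepsilon(y)=-\varepsilon(y')$. In that case, applying Corollary \ref{spectra} to both $\rho$ and $\rho\otimes\varepsilon$ gives $\tr\rho(y)=0$ for all irreducible $\rho$ of degree $2$.

Now pass to the non-abelian group $G=G_k=\langle x,b\rangle=\langle x',b'\rangle$. By the orthogonality relations, an element with trace $0$ in all irreducible representations of degree $2$ has exactly $|G'|$ conjugates. We have thus shown that, in $G$,
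\begin{itemize}
\item[-] $x$ is conjugate to $x'$;
\item[-] $y$ is conjugate to $y'$, or else $y$ has $|G'|$ conjugates;
\item[-] $b$ and $b'$ have $|G'|$ conjugates.
\end{itemize}
We claim that there is an abelian subgroup $A$ of index $2$ such that $b,b'\notin A$ and one of $x,y$ lies in $A$ and is conjugate to the corresponding entry of $\W$.

If $|G'|>2$, take $A$ as in Lemma \ref{groups}$(c)$. Its elements have at most two conjugates, so $b,b'\notin A$. Then exactly one of $x,y$ lies in $A$, and if this is $y$, it is conjugate to $y'$. If $|G'|=2$, then $G'$ is central and all squares are central, so $G/Z(G)\cong\mZ_2\times\mZ_2$. Take $A=\langle x,Z(G)\rangle$. It contains $x$ and $x'$, hence it contains neither $b$ nor $b'$. This proves the claim; call the entry in question $z$.

The double cover $C/A\lr C/G$ is branched at two points, so $C/A\cong\mP^1$. Over the point corresponding to $z$, the cover $C\lr C/A$ has local monodromies $z$ and $bzb^{-1}$. It is unbranched over the point corresponding to $b$. There is one further point, whose monodromy is determined by the first two. The unordered pair $\{z,bzb^{-1}\}$ depends only on the conjugacy class of $z$, and not on the choice of $b\notin A$. So the same computation for $F$ gives the same triple.
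\end{proof}

\section{Proof of the Theorem and applications}

\begin{proof}[Proof of the Theorem]
Proposition \ref{rational} gives $(iv)\Rightarrow(i)$, and $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear. It remains to find $N$ such that, for $|G|\geq N$, condition $(iii)$ implies $(iv)$ and the solvability of $G$. If there is no such $N$, there is a thin sequence of counterexamples. Let $H\subseteq G$ be the normal subgroups given by Proposition \ref{reduction}, and apply Section \ref{sec-central} to them. The group $G/H$ acts faithfully on $C/H\cong\mP^1$ and on $F/H\cong\mP^1$. It permutes the branch points of the two $H$-covers and preserves their orders.

If the limit group of the $H_k$ is abelian, then $A=H$ acts as in the table by Proposition \ref{abelian}. One of the two covers has exactly three branch points, so $G/H$ embeds in $\mathcal{S}_3$.

Otherwise, by Proposition \ref{nonabelian}, $H$ has an abelian subgroup $A$ of index $2$ which acts as in type I. The group $G/H$ permutes three points of $C/H$ and fixes one of them. So $[G:H]\leq2$ and $[G:A]\leq4$.

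In both cases $(iv)$ holds and $G$ is solvable, a contradiction.
\end{proof}

By a \emph{family} of standard isotrivial fibrations we mean all those obtained from a given group and given topological types of its two actions.

\begin{corollary}\label{finite}
Fix $p\geq0$. Apart from those described in condition $(iv)$, the standard isotrivial fibrations with $g(C),g(F)\geq2$ and $p_g(S)=p$ form finitely many families.
\end{corollary}
\begin{proof}
The Theorem gives $|G|\leq N\max\{1,p\}$. By Proposition \ref{age} we have $g(C/G)-1+r/(4\pi)\leq p/2$, which bounds $g(C/G)$ and $r$. The same holds for $F$. So there are finitely many topological types.
\end{proof}

\begin{corollary}\label{pencils}
There is an absolute constant $N'$ with the following property. Consider a pencil on a rational surface whose general members are irreducible, with normalization isomorphic to a fixed curve $F$ of genus at least $2$. If its monodromy group $G\subseteq\mathrm{Aut}(F)$ has order at least $N'$, then $G$ is solvable and has an abelian subgroup of index at most $6$ generated by two elements.
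\end{corollary}
\begin{proof}
The surface is birational to $(C\times F)/G$, where $C\lr\mP^1$ is the $G$-cover defined by the monodromy. Take $N'=\max\{N,61\}$. If $g(C)=0$, then $G$ is cyclic or dihedral. If $g(C)=1$, the translations form a normal subgroup on two generators, with cyclic quotient of order at most $6$. If $g(C)\geq2$, apply the Theorem and note that $A=\langle x,y\rangle$.
\end{proof}

Bauer and Pignatelli \cite{BP16} single out the surfaces for which $H^{1,1}(S)$ is spanned by the classes of the two general fibres and of the exceptional curves of $S\lr T$; in their notation, $\gamma+p_g=0$. These surfaces have maximal Picard number. Their duality between product-quotient surfaces turns our theorem into a classification.

\begin{corollary}\label{picard}
Assume that $g(C),g(F)\geq2$ and $|G|\geq N$. Then $H^{1,1}(S)$ is spanned by the two general fibres and the exceptional curves if and only if condition $(iv)$ holds after changing the signs of the local monodromies of one of the two curves.
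\end{corollary}
\begin{proof}
By the K\"unneth formula, the span of these classes has codimension $2\dim(V_C\otimes\overline{V_F})^G$ in $H^{1,1}(S)$. Let $\bar F$ be the complex conjugate curve, with the induced action of $G$. Its local monodromies are the inverses of those of $F$, and $V_{\bar F}\cong\overline{V_F}$. So the codimension is twice the geometric genus of a resolution of $(C\times\bar F)/G$, and the Theorem applies.
\end{proof}

\end{document}
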